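\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Fr}{\mathfrak{F}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pr}[2]{\mathbf{#1}\times\mathbf{#2}}
\newcommand{\KK}{\pr{K4.3}{K}}
\newcommand{\va}{\mathsf{a}}
\newcommand{\vc}{\mathsf{c}}
\newcommand{\vp}{\mathsf{p}}
\newcommand{\vq}{\mathsf{q}}

\begin{document}

\title{Finite frames and canonical axioms\\ for the product logic $\KK$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that it is undecidable whether a finite Kripke frame validates the
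product logic $\KK$, although the logic itself is decidable. The same problem
is undecidable for every logic between $\KK$ and $\pr{S4.3}{KTB}$. We prove
also that, for any logic between $\KK$ and $\pr{S4.3}{S4}$, every
axiomatization contains infinitely many non-canonical formulas and the class of
all frames is not elementary. In algebraic terms, the corresponding variety is
canonical and has a decidable equational theory, but it has no canonical basis
and its finite members cannot be recognized effectively.
\end{abstract}

Gabbay and Shehtman \cite{GS} showed that the product of two Horn axiomatizable
modal logics is obtained by adding the commutativity and Church--Rosser axioms
to those of the factors. Linearity is not a Horn condition, and their theorem
does not cover $\KK$, the logic of a fixed Kripke frame whose valuation changes
along linear time. This logic is decidable (\cite{Wolter}, \cite{GKWZ}), and it
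is canonical because it is determined by a class closed under ultraproducts
\cite{Gold89}. Kurucz and Marcelino \cite{KM} proved, however, that any
axiomatization of it needs infinitely many variables and formulas of unbounded
modal depth.

Their theorem leaves room for a well-behaved infinite axiomatization. The
product $\pr{Diff}{Diff}$, for instance, also needs infinitely many variables,
yet Hampson, Kikot, Kurucz and Marcelino \cite{HKKM} axiomatized it by
Sahlqvist formulas. And for the neighbouring logic $\pr{K4.3}{S5}$ there is an
algorithm recognizing the finite frames \cite{KMfin}. Three questions thus
remain about $\KK$:\medskip

(a) Is it decidable whether a finite frame validates it?

(b) Can it be axiomatized by canonical formulas?

(c) Is the class of its frames elementary?\medskip

\noindent We answer all three in the negative. Problem (a) is
$\Pi^0_1$-complete, and it is $\Pi^0_1$-hard for every logic between $\KK$ and
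$\pr{S4.3}{KTB}$ (Theorem \ref{undecidable}). The answers to (b) and (c) hold
for every logic between $\KK$ and $\pr{S4.3}{S4}$ (Theorems \ref{barely} and
\ref{nonelementary}). In particular $\KK$, $\pr{S4.3}{K}$, $\pr{K4.3}{K4}$ and
$\pr{S4.3}{S4}$ are \emph{barely canonical}: they are canonical, but each of
their axiomatizations contains infinitely many non-canonical formulas.

Such behaviour is known in dimension $n\geq3$. The finite frame problem is
undecidable for every logic between $\mathbf K^n$ and $\mathbf{S5}^n$
\cite{HHK}, the frames of these logics do not form elementary classes
\cite{Kur10}, and $\mathbf{S5}^n$ is barely canonical \cite{BH}. Those logics
are themselves undecidable, and the first of these results rests on Hirsch and
Hodkinson's reduction of tiling to the representability of finite relation
algebras \cite{HH01}.

For (a) we give a direct reduction from tiling. The obstacle is that a
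p-morphism onto a frame must realize every successor of a point at every
occurrence of that point, so a frame cannot simply forbid the placing of a tile
which later leads to a dead end. We therefore admit a wild tile that repairs
any bad choice, and use linearity to keep wild tiles from accumulating below
certain marked times. A correct tiling can be read just below such a time.

For (b) and (c) we associate with each graph a frame in which $\KK$ forces the
chromatic number to be infinite, much as Hughes' axioms do in \cite{Hughes}.
From there we follow the inverse limit method of Hodkinson and Venema
\cite{HV}, in the form used in \cite{GH} and \cite{Kikot}, and the ultraproduct
argument of \cite{HH02}. The last section states the results for algebras.

\section{Product frames and rows}

Formulas are built from countably many variables by the Boolean connectives, a
\emph{horizontal} diamond $\Diamond_h$ and a \emph{vertical} diamond
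$\Diamond$, with dual $\square$. Put $\F\varphi:=\varphi\vee\Diamond_h\varphi$
and $\G\varphi:=\neg\F\neg\varphi$, and call a formula \emph{plain} if it is
built from variables by the Boolean connectives, $\F$ and $\Diamond$. A
\emph{logic} is a normal bi-modal logic. Formulas are interpreted in frames
$\Fr=(X,H,R)$, with $H$ for $\Diamond_h$ and $R$ for $\Diamond$.

The \emph{product} $(U,<)\times(W,S)$ of two uni-modal frames has universe
$U\times W$. Its horizontal relation acts as $<$ on the first coordinate and
fixes the second, and its vertical relation acts as $S$ on the second and fixes
the first. The logic $L_1\times L_2$ consists of the formulas valid in all
products of a frame for $L_1$ with a frame for $L_2$. The frames for
$\mathbf{K4.3}$ are the transitive ones in which any two distinct successors of
a point are comparable, and those for $\mathbf{S4.3}$ are in addition
reflexive. The frames for $\mathbf{S4}$ are the preorders, and those for
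$\mathbf{KTB}$ are the reflexive symmetric ones. A \emph{chain} is a non-empty
linear order $(T,\leq)$, regarded as a reflexive frame.

\begin{lemma}\label{chains}
If a plain formula $\varphi$ is not satisfiable in any product of a chain with
a frame, then $\neg\varphi\in\KK$.
\end{lemma}

\begin{proof}
Suppose $\varphi$ holds at $(u,w)$ in a model over $(U,<)\times(W,S)$, where
$(U,<)$ is a frame for $\mathbf{K4.3}$. We may assume that $u$ generates $U$.
Then the reflexive closure $\preceq$ of $<$ is a total preorder, and replacing
$<$ by $\preceq$ does not affect plain formulas. Replace each cluster of
$\preceq$ by $\omega$ consecutive copies of some linear ordering of that
cluster. The result is a chain which maps p-morphically onto $(U,\preceq)$, and
we pull the valuation back along this map.
\end{proof}

It is convenient to describe a p-morphism from a product one horizontal line at
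a time.

\begin{definition}
Let $\Fr=(X,H,R)$ be a frame in which $H$ is a preorder, and let $T$ be a
chain. A \emph{row} over $T$ is a map $r:T\to X$ such that
\[
\{r(s):s\geq t\}=\{y:r(t)Hy\}\quad\text{for all }t\in T.
\]
For rows $r,r'$ over $T$, write $rRr'$ if $r(t)Rr'(t)$ for all $t$. A
\emph{demand} of $r$ is a pair $(t,y)$ with $r(t)Ry$. A row $r'$ \emph{meets}
this demand if $rRr'$ and $r'(t)=y$. A \emph{system} for $\Fr$ is a set
$\mathcal R$ of rows over one chain such that every point of $X$ is a value of
a member of $\mathcal R$, and every demand of a member of $\mathcal R$ is met
by a member of $\mathcal R$.
\end{definition}

\noindent We refer to the elements of $T$ as \emph{times}. Notice that all
values of a row lie in one connected component of $H$.

\begin{lemma}\label{system}
If $\mathcal R$ is a system for $\Fr$ over $T$, then $\Fr$ is a p-morphic image
of $(T,\leq)\times(\mathcal R,R)$. Hence $\Fr$ validates $\pr{S4.3}{KTB}$ if
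$R$ is reflexive and symmetric, and $\pr{S4.3}{S4}$ if $R$ is a preorder.
\end{lemma}

\begin{proof}
The definitions say that $(t,r)\mapsto r(t)$ is a surjective p-morphism.
Reflexivity, symmetry and transitivity pass from points to rows.
\end{proof}

For finite frames there is an approximate converse. Call every row
\emph{$0$-extendable}, and call a row \emph{$(n+1)$-extendable} if each of its
demands is met by an $n$-extendable row.

\begin{lemma}\label{extendable}
Let $\Fr$ be a finite frame for $\KK$ in which $H$ is a preorder. For every
$x_0\in X$ and every $n$, there is an $n$-extendable row, over some chain,
which takes the value $x_0$.
\end{lemma}

\begin{proof}
We use a Jankov--Fine formula. Take a variable $p_x$ for each $x\in X$, and let
$\delta$ be the disjunction over $x\in X$ of
\[
p_x\wedge\bigwedge_{y\neq x}\neg p_y\wedge\bigwedge_{xHy}\F p_y\wedge
\G\bigvee_{xHy}p_y\wedge\bigwedge_{xRy}\Diamond p_y\wedge
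\square\bigvee_{xRy}p_y .
\]
The plain formula $\varphi=p_{x_0}\wedge\bigwedge_{i\leq n}\square^i\G\delta$
holds at $x_0$ when each $p_x$ is true just at $x$. So $\neg\varphi\notin\KK$,
and by Lemma \ref{chains} $\varphi$ holds at a point $(t_0,w_0)$ of a model
over some $(T,\leq)\times(W,S)$. We may assume that $t_0$ is the least time.

Suppose $w$ ends an $S$-path of length $i\leq n$ from $w_0$. Then $\delta$
holds at every $(t,w)$. Let $r_w(t)$ be the unique $x$ such that $p_x$ holds
there. The conjuncts with $\F$ and $\G$ make $r_w$ a row. If $i<n$, those with
$\Diamond$ and $\square$ show that each demand of $r_w$ is met by some $r_{w'}$
with $wSw'$. By downward induction on $i$, the row $r_w$ is
$(n-i)$-extendable. Thus $r_{w_0}$ is as required.
\end{proof}

\section{Tiling frames}

A \emph{tile set} is a triple $\D=(D,h,v)$ with $D$ finite and
$h,v\subseteq D^2$. It \emph{tiles the plane} if there is $\tau:\Z^2\to D$ such
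that $(\tau(n,j),\tau(n+1,j))\in h$ and $(\tau(n,j),\tau(n,j+1))\in v$ for all
$n,j$. By compactness, this happens exactly when $\D$ tiles all finite squares.
Berger \cite{Berger} reduced non-halting to this property, so it is
$\Pi^0_1$-complete.

Fix $\D$ and take new symbols $*$ (the \emph{wild tile}) and $\#$. The alphabet
$A$ is the disjoint union of three \emph{kinds} of letters:\medskip

- the \emph{cells}, forming the set $C=D\cup\{*\}$;

- the \emph{links}, forming the set
$E=h\cup(\{*\}\times C)\cup(C\times\{*\})$;

- the \emph{marker} $\#$.\medskip

\noindent A relation $\rhd$ is defined between letters of the same kind. For
cells, $a\rhd b$ if $(a,b)\in v$ or $*\in\{a,b\}$. For links,
$(a,b)\rhd(a',b')$ if $a\rhd a'$ and $b\rhd b'$. Finally, $\#\rhd\#$. Every
letter has a $\rhd$-successor, namely $*$, $(*,*)$ or $\#$.

Let $\mathrm{Out}(a)$ and $\mathrm{In}(a)$ be the sets of links with first,
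respectively second, component $a$. The \emph{tests} are the following pairs of
disjoint non-empty sets of letters, where $a$ ranges over $C$:
\[
(\{a\},\mathrm{Out}(a)),\qquad(\mathrm{In}(a),\{a\}),\qquad
(A\setminus\{*,\#\},\{*,\#\}).
\]
The last one is the \emph{limit test}. For a test $\gamma=(P,Q)$ put
$\gamma_0=\gamma_3=A$, $\gamma_1=P$ and $\gamma_2=Q$.

\begin{definition}
The frame $\Fr_\D=(X,H,R)$ has the \emph{main points} $(x,i)$, for $x\in A$ and
$i\in\Z/3\Z$, and the \emph{test points} $(\gamma,c)$, for $\gamma$ a test and
$c\in\{0,1,2,3\}$. The relation $H$ consists of the pairs
\[
(x,i)H(y,i)\ \text{ for all }x,y\in A,\qquad
(\gamma,c)H(\gamma,c')\ \text{ for }c\leq c',
\]
and $R$ is the least reflexive symmetric relation such that
\[
(x,i)R(y,i+1)\ \text{ if }x\rhd y,\qquad
(x,i)R(\gamma,c)\ \text{ if }x\in\gamma_c .
\]
\end{definition}

\noindent This frame is finite and computable from $\D$. Since indices are
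taken modulo $3$, we have $(x,i)R(y,i+1)$ only if $x\rhd y$.

\begin{proposition}\label{necessity}
If $\Fr_\D$ validates $\KK$, then $\D$ tiles the plane.
\end{proposition}

\begin{proof}
Fix $n$. By Lemma \ref{extendable} there is an $(n+1)$-extendable row $r_0$
with values in $A\times\{0\}$. As every letter has a $\rhd$-successor, by
meeting $n$ demands in succession we obtain $1$-extendable rows
$r_0Rr_1R\cdots Rr_n$, where $r_j$ has values in $A\times\{j\bmod3\}$. We drop
the index and regard $r_j(t)$ as a letter. Then $r_j(t)\rhd r_{j+1}(t)$ for all
$t$ and $j<n$. So the kind of $r_j(t)$ does not depend on $j$, and we may speak
of cell times, link times and marker times.\medskip

\noindent\textbf{Claim 1}. \emph{Let $j\leq n$ and let $(P,Q)$ be a test.}

\emph{i) If $r_j(t)\in P$, there is $t'>t$ such that $r_j(t')\in Q$ and all
letters of $r_j$ on $[t,t']$ are in $P\cup Q$.}

\emph{ii) If $t_0<t$, $r_j(t_0)\notin Q$ and $r_j(t)\in Q$, there is $s<t$ such
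that $r_j(s)\in P$ and, on $[s,t]$, no letter of $r_j$ from $Q$ comes before
one from $P$.}\medskip

Write $\gamma=(P,Q)$. For (i), take a row meeting the demand $(t,(\gamma,1))$
of $r_j$. It has the value $(\gamma,2)$ at some $t'>t$, and only the values
$(\gamma,1),(\gamma,2)$ on $[t,t']$. For (ii), take a row meeting the demand
$(t,(\gamma,2))$. Its value at $t_0$ is $(\gamma,0)$ or $(\gamma,1)$, because
$r_j(t_0)\notin Q$. So it has the value $(\gamma,1)$ at some time $s$,
necessarily before $t$. On $[s,t]$ it takes first the value $(\gamma,1)$ and
then the value $(\gamma,2)$. In both cases the assertion follows from the
definition of $R$.\medskip

\noindent\textbf{Claim 2}. \emph{There are a cell time $u_0$ and a marker time
$m>u_0$ such that none of $r_0,\dots,r_n$ has the letter $*$ on
$[u_0,m]$.}\medskip

Every letter occurs cofinally in $r_0$, so we can choose a link time $t_0$ and
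a marker time $m>t_0$. For each $j$, Claim 1(ii) for the limit test gives
$s_j<m$ such that $r_j(s_j)\notin\{*,\#\}$ and no $*$ of $r_j$ comes before a
link on $[s_j,m]$. Suppose $r_j(t)=*$ with $t\in[s_j,m]$. By Claim 1(i) for
$(\{*\},\mathrm{Out}(*))$ there is a link time $t'>t$ with no marker time in
$[t,t']$. Then $t'<m$, a contradiction.

Thus no $r_j$ has a $*$ on $[s,m]$, where $s=\max_js_j$. If $s$ is a cell time,
put $u_0=s$. Otherwise $r_0(s)$ is a link $(a,b)$, and Claim 1(i) for
$(\mathrm{In}(b),\{b\})$ gives a cell time $u_0>s$ with no marker time in
$[s,u_0]$. Then $u_0<m$, and the claim is proved.\medskip

Now let $u\in[u_0,m)$ be any cell time and put $a_j=r_j(u)$. For each $j$,
Claim 1(i) for $(\{a_j\},\mathrm{Out}(a_j))$ gives a link time $t_j>u$. Let
$u'=\min_jt_j$. This is a link time lying in every $[u,t_j]$, so
$r_j(u')=(a_j,b_j)$ for some cells $b_j$. Apply Claim 1(i) at $u'$ to the tests
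$(\mathrm{In}(b_j),\{b_j\})$, and again take the least of the times obtained.
It is a cell time $u''>u'$ with $r_j(u'')=b_j$ for all $j$. There is no marker
time in $[u,u'']$, so $u''<m$. By Claim 2 all $a_j,b_j$ belong to $D$, and
therefore $(a_j,b_j)\in h$.

Iterating this step gives cell times $u_0<u_1<\cdots<m$ with $r_j(u_k)\in D$
and $(r_j(u_k),r_j(u_{k+1}))\in h$. On $D$ the relation $\rhd$ is $v$, so
$(k,j)\mapsto r_j(u_k)$ tiles $\mathbb N\times\{0,\dots,n\}$. Since $n$ was
arbitrary, $\D$ tiles the plane.
\end{proof}

\section{Undecidability}

For the converse we must meet all demands, including those that disagree with
the given tiling. The rows will consist of infinitely many copies of one line
of the tiling, each copy damaged in finitely many places.

\begin{proposition}\label{sufficiency}
If $\D$ tiles the plane, then $\Fr_\D$ has a system over $\Q$.
\end{proposition}

\begin{proof}
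Let $\tau$ be a tiling. Call a subset of $\Z$ \emph{large} if it is unbounded
above and below. An \emph{array of level} $j\in\Z$ is a map $f:\Z^2\to C$ such
that:\medskip

(A1) $(f(k,n),f(k,n+1))\in E$ for all $k,n$;

(A2) for each $k$, $f(k,n)=\tau(n,j)$ for all but finitely many $n$;

(A3) for each $(a,b)\in E$, there is a large set of $k$ with
\[
(f(k,0),f(k,1),f(k,2),f(k,3))=(*,a,b,*).
\]
Arrays exist. Partition $\Z$ into large sets indexed by $E$, define
$f(k,0),\dots,f(k,3)$ accordingly, and put $f(k,n)=\tau(n,j)$ elsewhere.

Order $I=\Z\times(\Z\cup\{\infty\})$ lexicographically, and call
$\{k\}\times(\Z\cup\{\infty\})$ its $k$-th \emph{block}. An array $f$
determines a word $\bar f:I\to A$ by
\[
\bar f(k,2n)=f(k,n),\qquad\bar f(k,2n+1)=(f(k,n),f(k,n+1)),\qquad
\bar f(k,\infty)=\#.
\]
By (A3), every letter occurs in a large set of blocks of $\bar f$.\medskip

\noindent\textbf{Claim 1}. \emph{Let $f$ be an array, $\iota\in I$ and
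$\bar f(\iota)\rhd y$. There is an array $g$ with $\bar f\rhd\bar g$ pointwise
and $\bar g(\iota)=y$. The same holds for the converse of $\rhd$.}\medskip

Let $f$ have level $j$. We define $g$ in three steps. First put
$g(k,n)=\tau(n,j+1)$ where $f(k,n)=\tau(n,j)$, and $g(k,n)=*$ elsewhere. Then
$g$ satisfies (A1), it satisfies (A2) for the level $j+1$, and $f\rhd g$
pointwise.

Next, the set of $k$ with $f(k,0)=\cdots=f(k,3)=*$ is large, by (A3) for the
link $(*,*)$. For these $k$ we have $g(k,0)=\cdots=g(k,3)=*$ as well. Partition
this set into large sets indexed by $E$, and for $k$ in the part indexed by
$(a,b)$ reset $g(k,1)=a$ and $g(k,2)=b$. This secures (A3) and preserves the
earlier properties.

Finally, if $\iota=(k,2n)$, reset the entries of $g(k,-)$ at $n-1,n,n+1$ to
$*,y,*$. If $\iota=(k,2n+1)$ and $y=(a,b)$, reset those at $n-1,\dots,n+2$ to
$*,a,b,*$. If $\iota=(k,\infty)$, do nothing. The flanking wild tiles preserve
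(A1). Only finitely many entries change, so (A2) and (A3) persist. We still
have $f\rhd g$, because $\bar f(\iota)\rhd y$, and hence $\bar f\rhd\bar g$.
For the converse relation use $j-1$ in place of $j+1$.\medskip

\noindent\textbf{Claim 2}. \emph{Let $f$ be an array, $\gamma$ a test, and
$\bar f(\iota)\in\gamma_c$. There is a monotone surjection
$\lambda:I\to\{0,1,2,3\}$ such that $\lambda(\iota)=c$ and
$\bar f(\iota')\in\gamma_{\lambda(\iota')}$ for all $\iota'\in I$.}\medskip

Write $\gamma=(P,Q)$. Call a \emph{match} a pair of adjacent non-empty
intervals $I_1<I_2$ inside one block, with $\bar f[I_1]\subseteq P$ and
$\bar f[I_2]\subseteq Q$. A match determines a suitable monotone surjection,
with the values $0,1,2,3$ before $I_1$, on $I_1$, on $I_2$ and after $I_2$. We
need a match that gives $\iota$ the value $c$.

Let $c\in\{1,2\}$. If $\gamma$ is not the limit test, every letter from $P$ is
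immediately followed by one from $Q$, and every letter from $Q$ is immediately
preceded by one from $P$. So two singletons will do. For the limit test and
$c=1$, let $\iota'$ be the first position after $\iota$ that carries $*$ or
$\#$, and take $I_1=[\iota,\iota')$ and $I_2=\{\iota'\}$. This position exists
because the rest of the block has order type $\omega+1$ and ends with $\#$. For
the limit test and $c=2$, take $I_2=\{\iota\}$. If $\bar f(\iota)=*$, let $I_1$
consist of the preceding position, which carries a link. If $\bar f(\iota)=\#$,
then by (A2) some interval immediately below $\iota$ is free of $*$, and we
take it as $I_1$.

Since letters from $P$ occur in a large set of blocks, so do matches. This
settles the cases $c=0$ and $c=3$.\medskip

Call a \emph{scale} any monotone surjection from $\Q$ onto a chain, none of
whose fibres has a least or a greatest element. Following a scale by a monotone
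surjection gives a scale, and so does preceding it by an automorphism of $\Q$.
There is a scale onto $I$, because the lexicographic product $I\times\Q$ is
isomorphic to $\Q$. Let $\mathcal R$ consist of:\medskip

- the \emph{main rows} $t\mapsto(\bar f(\sigma(t)),i)$, for all arrays $f$,
scales $\sigma$ onto $I$, and $i\in\Z/3\Z$;

- the \emph{test rows} $t\mapsto(\gamma,\kappa(t))$, for all tests $\gamma$ and
scales $\kappa$ onto $\{0,1,2,3\}$.\medskip

\noindent These are rows, and their values cover $X$. Consider a demand $(t,y)$
of $r\in\mathcal R$. If $y=r(t)$, it is met by $r$. Otherwise there are three
cases.

If $r$ is a main row and $y$ is a main point, use Claim 1 at $\sigma(t)$ and
keep the scale $\sigma$. If $r$ is a main row and $y$ is a test point, use
Claim 2 at $\sigma(t)$ and put $\kappa=\lambda\circ\sigma$.

In the last case $r$ is a test row, given by $\gamma$ and $\kappa$, and $y$ is
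a main point. We choose a witness with the right order pattern and then move it
into place by an increasing map, a device used for G\"odel modal logic in
\cite{CR}. Take any main row $r_1$ and time $t_1$ with $r_1(t_1)=y$. By
symmetry of $R$, the pair $(t_1,r(t))$ is a demand of $r_1$. By the previous
case it is met by a test row $r_2$, with scale $\kappa_2$, say. Thus
$\kappa_2(t_1)=\kappa(t)$. The fibres of $\kappa$ and $\kappa_2$ are countable
dense chains without endpoints. By Cantor's theorem there is an automorphism
$\rho$ of $\Q$ with $\kappa_2\circ\rho=\kappa$ and $\rho(t)=t_1$. Now
$r_1\circ\rho$ is a main row, it is $R$-related to $r_2\circ\rho=r$, and its
value at $t$ is $y$.
\end{proof}

\begin{theorem}[Undecidability]\label{undecidable}
Let $\KK\subseteq L\subseteq\pr{S4.3}{KTB}$. The problem whether a finite frame
validates $L$ is $\Pi^0_1$-hard. It is $\Pi^0_1$-complete if $L$ is recursively
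enumerable, and in particular for $L=\KK$.
\end{theorem}

\begin{proof}
If $\Fr_\D$ validates $L$, then $\D$ tiles the plane by Proposition
\ref{necessity}. The converse follows from Proposition \ref{sufficiency} and
Lemma \ref{system}. If $L$ is recursively enumerable, we can search through $L$
for a formula refuted in a given finite frame.
\end{proof}

The theorem applies to the products of $\mathbf{K4.3}$, $\mathbf{S4.3}$ or the
logic of $(\Q,<)$ with any of $\mathbf K$, $\mathbf D$, $\mathbf T$,
$\mathbf{KB}$, $\mathbf{KTB}$. It shows that no sentence of first or higher
order logic defines the frames of such a logic among the finite frames.
Moreover, whatever axioms are chosen for the logic, one cannot compute from a
finite frame a finite list of them which it suffices to check.\medskip

\noindent\textbf{Remark}. The rows in Proposition \ref{sufficiency} also
satisfy $\{r(s):s\leq t\}=\{y:yHr(t)\}$, so the resulting p-morphism respects
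the converse of $H$. Therefore the finite frame problem remains undecidable if
a past operator is added, as in the product of linear tense logic with
$\mathbf K$. On the other hand, the reduction needs a non-transitive $R$, and
it does not settle the finite frame problem for $\pr{K4.3}{K4}$.

\section{Graph frames, colouring axioms}

A \emph{graph} $\Gamma$ will be a non-empty set with a symmetric relation
$\sim$ in which every vertex has a neighbour. Loops are allowed. It is
\emph{$m$-colourable} if its vertices can be given colours $1,\dots,m$ so that
$u$ and $v$ have different colours whenever $u\sim v$.

\begin{definition}
The frame $\B(\Gamma)$ has six points $v,b_v,a_v,d_v,e_v,n_v$ for each vertex
$v$, and six further points $x_a,x_c,x_{ac},a,c,z$. Put
\[
M=\Gamma\cup\{x_a,x_c,x_{ac}\},\qquad D_v=\{d_v,e_v,n_v\}.
\]
The relation $H$ is the least preorder in which $M$ and all the $D_v$ are
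clusters and
\[
b_v\,H\,a_v\,H\,a\,H\,z,\qquad d_v\,H\,c\,H\,z .
\]
The relation $R$ consists of the identity and the following pairs:
\[
\begin{array}{ll}
xRz,\quad xRb_v,\quad xRd_v & \text{for all }x\in M,\ v\in\Gamma,\\
vRa_v,\quad vRe_v & \text{for all }v\in\Gamma,\\
uRn_v & \text{whenever }u\sim v,\\
x_aRa,\quad x_cRc,\quad x_{ac}Ra,\quad x_{ac}Rc. &
\end{array}
\]
\end{definition}

\noindent A point outside $M$ has no $R$-successor but itself, so $R$ is a
partial order. The purpose of the definition is as follows. Consider the
vertices occurring in a row just before a run of letters $x_{ac}$. The demand
for $a$ forces them to equal a single vertex, while the demand for $c$ forces
them to include two adjacent vertices. Together the two demands ask for a loop.

\begin{lemma}\label{loop}
If $\Gamma$ has a loop, then $\B(\Gamma)$ validates $\pr{S4.3}{S4}$.
\end{lemma}

\begin{proof}
Let $o\sim o$, and choose a neighbour $v'$ for each vertex $v$. Consider the
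following words of length $\omega+1$:
\[
U=o^\omega\,x_{ac},\qquad U_v=(v\,x_a\,v'\,x_a)^\omega\,x_c\quad(v\in\Gamma).
\]
Concatenate all of them along some well-ordering, and repeat the result
$\omega$ times. This gives a chain $T$ and a map $r:T\to M$. It is a row,
because every point of $M$ occurs cofinally. We show that each demand $(t,y)$
of $r$ with $y\notin M$ is met by some row.

If $y=z$, take the constant row.

Next let $J$ be either a single position carrying a vertex $v$ in a copy of
some $U_u$, or the part $o^\omega$ of a copy of $U$, in which case put $v=o$.
The position following $J$ carries $x_a$ or $x_{ac}$. The map with value $b_v$
before $J$, $a_v$ on $J$, $a$ at the following position and $z$ afterwards is a
row $r'$ with $rRr'$. Every occurrence of a vertex lies in such a $J$, every
occurrence of $x_a$ or $x_{ac}$ directly follows one, and every vertex occurs
cofinally. So these rows meet all demands for the points $a_v$, $a$ and $b_v$.

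Finally take a copy of $U_v$, or a copy of $U$ and $v=o$. Consider the map
which has value $d_v$ before this copy, reads
$(e_v\,d_v\,n_v\,d_v)^\omega\,c$ on it, and has value $z$ afterwards. It is a
row $r'$, and $rRr'$ because $v'\sim v$ and $o\sim o$. These rows meet all
demands for $c$. For a demand $(t,y)$ with $y\in D_v$, use a copy of $U_v$
lying after $t$ and change the value at $t$ to $y$.

A row with values outside $M$ meets its own demands, and every point outside
$M$ is an $R$-successor of a point of $M$. Hence $r$ and the rows just
described form a system, and Lemma \ref{system} applies.
\end{proof}

\begin{lemma}\label{fewvariables}
If $\Gamma$ is not $8^k$-colourable, then $\B(\Gamma)$ validates every formula
of $\pr{S4.3}{S4}$ with at most $k$ variables.
\end{lemma}

\begin{proof}
Fix a valuation of $k$ variables in $\B(\Gamma)$, and colour each vertex $v$ by
their truth values at $d_v$, $e_v$ and $n_v$. There are vertices $u\sim o$ of
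the same colour. The submodels generated by $n_u$ and $n_o$ are isomorphic, so
these two points satisfy the same formulas in the given variables.

Let $\Gamma'$ be $\Gamma$ with a loop added at $o$. The frame $\B(\Gamma')$ is
obtained from $\B(\Gamma)$ by adding the pair $(o,n_o)$ to $R$. Since $oRn_u$
already holds, induction on formulas shows that this addition changes no truth
value at any point. The result now follows from Lemma \ref{loop} applied to
$\Gamma'$.
\end{proof}

With enough variables, the absence of a loop can be detected. For $m\geq1$ take
variables $\va,\vc,\vp_1,\dots,\vp_m,\vq_1,\dots,\vq_m$, and let $\alpha_m$ be
the negation of the conjunction of the following plain formulas, where $i,j$
range over $1,\dots,m$:
\begin{align}
&\neg\Diamond\va\wedge\F(\Diamond\va\wedge\Diamond\vc),\label{f1}\\
&\G\bigwedge_i(\Diamond\vp_i\vee\Diamond\vq_i\to
  \neg\Diamond\va\wedge\neg\Diamond\vc),\label{f2}\\
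&\G\bigwedge_i\Big(\Diamond\vp_i\to\neg\Diamond\vq_i\wedge
  \bigwedge_{j\neq i}\neg\Diamond\vp_j\Big),\label{f3}\\
&\square\G\Big(\va\vee\vc\to\G\bigwedge_i(\neg\vp_i\wedge\neg\vq_i)\Big),
  \label{f4}\\
&\square\Big(\neg\va\wedge\F\va\to
  \bigvee_i\F\big(\vp_i\wedge\G(\F\va\to\vp_i\vee\va)\big)\Big),\label{f5}\\
&\square\bigvee_j\G(\neg\vc\wedge\F\vc\to\F\vp_j\wedge\F\vq_j).\label{f6}
\end{align}

\begin{proposition}\label{alpha}
i) $\alpha_m\in\KK$. ii) If $\Gamma$ is $m$-colourable, then $\B(\Gamma)$
refutes $\alpha_m$.
\end{proposition}

\begin{proof}
i) By Lemma \ref{chains}, it suffices to derive a contradiction from the
assumption that (\ref{f1})--(\ref{f6}) hold at a point $(t_0,w)$ in the product
of a chain with a frame. By (\ref{f1}) there are $t\geq t_0$ and successors
$w_1,w_2$ of $w$ such that $\va$ holds at $(t,w_1)$, $\vc$ holds at $(t,w_2)$,
and $\va$ fails at $(t_0,w_1)$. By (\ref{f5}) there are $i$ and $s\geq t_0$
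such that $\vp_i\wedge\G(\F\va\to\vp_i\vee\va)$ holds at $(s,w_1)$, and $s<t$
by (\ref{f4}). Consequently,
\begin{equation}\label{interval}
\Diamond\vp_i\vee\Diamond\va\ \text{ holds at }(s',w)\text{ for all }
s'\in[s,t].
\end{equation}
Since $\Diamond\vp_i$ holds at $(s,w)$, formula (\ref{f2}) shows that $\vc$
fails at $(s,w_2)$, while $\F\vc$ holds there. By (\ref{f6}) there are $j$ and
$s_1,s_2\geq s$ with $\vp_j$ true at $(s_1,w_2)$ and $\vq_j$ true at
$(s_2,w_2)$. By (\ref{f4}), $s_1,s_2<t$. Now (\ref{f2}) and (\ref{interval})
give $\Diamond\vp_i$ at both $(s_1,w)$ and $(s_2,w)$. Then (\ref{f3}) yields
$j=i$ at the first point and $j\neq i$ at the second.

ii) Fix an $m$-colouring. Make $\va$ true only at $a$, and $\vc$ only at $c$.
Make $\vp_i$ true exactly at the points $a_v,e_v$, and $\vq_i$ exactly at the
points $n_v$, for $v$ of colour $i$. We evaluate at any vertex. Formula
(\ref{f1}) holds because of $x_{ac}$. Within $M$, the formulas $\Diamond\vp_i$
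and $\Diamond\vq_i$ hold only at vertices, where they say respectively that the
vertex has colour $i$ and that it has a neighbour of colour $i$. This gives
(\ref{f2}) and (\ref{f3}). Formula (\ref{f4}) holds because no $\vp_i$ or
$\vq_i$ is true at $a$, $c$ or $z$. The points satisfying
$\neg\va\wedge\F\va$ are the $b_v$ and $a_v$, and for them $a_v$ is a witness
in (\ref{f5}). The points satisfying $\neg\vc\wedge\F\vc$ are those of the
clusters $D_v$, which have no other $H$-predecessors. In $D_v$ the disjunct of
(\ref{f6}) indexed by the colour of $v$ holds, and outside these clusters all
disjuncts hold vacuously.
\end{proof}

\section{Canonical axioms}

A formula is \emph{canonical} if it is valid in the canonical frame of the
logic it axiomatizes. An \emph{inverse sequence} of frames or graphs is a
sequence $\Fr_0\leftarrow\Fr_1\leftarrow\cdots$ of surjective p-morphisms. Its
\emph{limit} consists of the sequences $(x_i)_i$ in which each $x_{i+1}$ is
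mapped to $x_i$, with the relations defined coordinatewise. We use the
following known fact.

\begin{lemma}[\cite{Gold76}; \cite{GH}, Section 4]\label{limit}
A canonical formula which is valid in every member of an inverse sequence of
finite frames is valid in its limit.
\end{lemma}

\noindent Indeed, the limit is the ultrafilter frame of the union of the
complex algebras of the members. This union is a countable algebra validating
the formula, so the limit is isomorphic to a generated subframe of the
canonical frame.

Inverse sequences with the property in part (ii) of the next lemma were
obtained by Hodkinson and Venema \cite{HV} by a probabilistic construction. For
the version needed here we include a short proof with Borsuk graphs
(cf.\ \cite{EH}). Products of graphs have coordinatewise adjacency.

\begin{lemma}\label{graphs}
Let $s,m\geq2$.

i) There are finite graphs $N_0,N_1,\dots$ such that $N_i$ has no closed walk
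of odd length at most $i+1$, and no product $N_0\times\dots\times N_i$ is
$s$-colourable.

ii) There is an inverse sequence of finite graphs, none of them
$s$-colourable, whose limit has chromatic number $m$.
\end{lemma}

\begin{proof}
i) Let $d$ be the geodesic distance on the unit sphere $S^s$. For
$0<\varepsilon\leq3$, let $B_\varepsilon$ be the graph on $S^s$ in which
$x\sim y$ if $d(x,-y)<\varepsilon$. By the Lusternik--Schnirelmann theorem
(see \cite{Mat}), in any cover of $S^s$ by $s+1$ closed sets, one of the sets
contains two antipodal points. Applying this to the closures of the colour
classes, we see that $B_\varepsilon$ is not $s$-colourable.

Put $\varepsilon_i=1/(i+1)$. Choose a finite set having a point at distance
less than $\varepsilon_i$ from each point of $S^s$, and let $N_i$ be the
subgraph of $B_{3\varepsilon_i}$ induced on it. Every vertex of $N_i$ has a
neighbour near its antipode. If $x_0,\dots,x_\ell=x_0$ is a closed walk in
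$N_i$ with $\ell$ odd, the points $(-1)^jx_j$ lead from $x_0$ to $-x_0$ in
$\ell$ steps shorter than $3\varepsilon_i$. So $\pi<3\varepsilon_i\ell$, which
gives $\ell>i+1$. For $j\leq i$, sending each point to a nearest vertex of
$N_j$ is a homomorphism $B_{\varepsilon_i}\to N_j$. Thus $B_{\varepsilon_i}$
maps homomorphically to $N_0\times\dots\times N_i$, which is therefore not
$s$-colourable.

ii) Let $\Gamma_i$ be the disjoint union of the complete graph $K_m$ and
$N_0\times\dots\times N_i$. Map $\Gamma_{i+1}$ onto $\Gamma_i$ by the identity
on $K_m$ and the projection on the product. This is a p-morphism because every
vertex of $N_{i+1}$ has a neighbour. The limit is the disjoint union of $K_m$
and $\prod_iN_i$. The latter graph has no odd closed walk, so it is
$2$-colourable.
\end{proof}

\begin{lemma}\label{functor}
If $(\Gamma_i)_i$ is an inverse sequence of graphs with limit $\Gamma$, then
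the frames $\B(\Gamma_i)$ form an inverse sequence whose limit is isomorphic to
$\B(\Gamma)$.
\end{lemma}

\begin{proof}
Extend each map $\Gamma_{i+1}\to\Gamma_i$ to the frames by letting it act on
the subscripts $v$ and fix the six further points. The extension is onto and
preserves $H$ and $R$. The back condition for the pairs $uRn_v$ is the back
condition of the graph map. For all other pairs it is immediate or follows from
surjectivity.

The maps preserve the twelve sorts of points, so the points of the limit
correspond to those of $\B(\Gamma)$. Between two given sorts, each of $H$ and
$R$ holds always, or never, or exactly when the indexing vertices are equal, or
exactly when they are adjacent. Each of these conditions holds in the limit if
and only if it holds in every coordinate.
\end{proof}

\begin{theorem}[No canonical axiomatization]\label{barely}
Let $L$ be a logic with $\KK\subseteq L\subseteq\pr{S4.3}{S4}$. For every $k$,
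each axiomatization of $L$ contains a non-canonical formula with more than $k$
variables. In particular, it contains infinitely many non-canonical formulas.
\end{theorem}

\begin{proof}
Suppose $L$ is axiomatized by $\Sigma_0\cup\Sigma_1$, where each formula of
$\Sigma_0$ has at most $k$ variables and each formula of $\Sigma_1$ is
canonical. Put $m=8^k+1$. By Proposition \ref{alpha}(i), $\alpha_m$ is
derivable from $\Sigma_0\cup\Sigma_2$ for some finite
$\Sigma_2\subseteq\Sigma_1$. Let $l\geq1$ bound the number of variables in
$\Sigma_2$. Take the sequence $(\Gamma_i)_i$ of Lemma \ref{graphs}(ii) for
$s=8^l$ and this $m$, and let $\Gamma$ be its limit.

By Lemma \ref{fewvariables}, every $\B(\Gamma_i)$ validates $\Sigma_2$. By
Lemmas \ref{functor} and \ref{limit}, so does $\B(\Gamma)$. Since $\Gamma$ is
not $8^k$-colourable, $\B(\Gamma)$ also validates $\Sigma_0$, again by Lemma
\ref{fewvariables}. Hence it validates $\alpha_m$. But $\Gamma$ is
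$m$-colourable, which contradicts Proposition \ref{alpha}(ii).
\end{proof}

\begin{theorem}\label{nonelementary}
If $\KK\subseteq L\subseteq\pr{S4.3}{S4}$, the class of frames for $L$ is not
closed under ultraproducts. Hence it is not defined by any set of first order
sentences.
\end{theorem}

\begin{proof}
For each $i$, let $\Gamma_i$ be the disjoint union, over all $s\geq2$, of the
graphs $N_i$ of Lemma \ref{graphs}(i). The summand for $s$ is not
$s$-colourable, since $N_0\times\dots\times N_i$ projects to it. So $\Gamma_i$
has no finite colouring, and $\B(\Gamma_i)$ validates $L$ by Lemma
\ref{fewvariables}.

Let $\Gamma$ be a non-principal ultraproduct of the $\Gamma_i$. By \L o\'s's
theorem it has no odd closed walk, so it is $2$-colourable. By the description
of the relations in the proof of Lemma \ref{functor}, the corresponding
ultraproduct of the frames $\B(\Gamma_i)$ is isomorphic to $\B(\Gamma)$. This
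frame refutes $\alpha_2$, which belongs to $L$.
\end{proof}

\section{Algebraic consequences}

The \emph{complex algebra} $\Fr^+$ of a frame $\Fr=(X,H,R)$ is the Boolean
algebra of subsets of $X$ with the two operators of inverse image under $H$ and
$R$. Let $\mathcal V$ be the variety generated by the complex algebras of
products of a frame for $\mathbf{K4.3}$ with an arbitrary frame. Its identities
correspond to the formulas of $\KK$. Thus $\mathcal V$ has a decidable
equational theory (\cite{Wolter}, \cite{GKWZ}), and it is closed under
canonical extensions \cite{Gold89}. Call an algebra \emph{representable} if it
embeds in one of the generating complex algebras.

\begin{theorem}
i) Membership of a finite algebra in $\mathcal V$ is $\Pi^0_1$-complete. In
particular, no finitely based variety has the same finite members as
$\mathcal V$.

ii) It is undecidable whether a finite algebra is representable.

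iii) Every equational basis of $\mathcal V$ contains infinitely many identities
which are not preserved by canonical extensions.
\end{theorem}

\begin{proof}
If $\D$ tiles the plane, then $\Fr_\D$ is a p-morphic image of a product with
first factor $(\Q,\leq)$, by Proposition \ref{sufficiency} and Lemma
\ref{system}. So $\Fr_\D^+$ is representable. Representable algebras belong to
$\mathcal V$. If $\Fr_\D^+\in\mathcal V$, then $\D$ tiles the plane by
Proposition \ref{necessity}. The three conditions are therefore equivalent,
which gives (ii) and the lower bound in (i). The upper bound holds because the
identities of $\mathcal V$ can be enumerated. Finally, an identity preserved by
canonical extensions corresponds to a canonical formula, so (iii) follows from
Theorem \ref{barely}.
\end{proof}

\end{document}
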